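\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{corollary}{COROLLARY}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf The Price of a Stable Concordance Index\\ for Time-Varying Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The concordance index is proper when individuals are ranked by their hazard
rates. Many models only provide survival curves, however, and nearly correct
curves can have very wrong hazards. We determine how close to proper an index
can be if it has to reward nearly correct curves. For every rule that turns an
individual's curve into a time-varying risk score, there are a population and a
model arbitrarily close to the truth that loses almost $1/4$ in concordance to a
rival whose risk scores cross at most once. This covers every way of smoothing
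or discretising the curve. The constant is sharp and is attained in the limit by
a stabilised version of Antolini's index. For time-independent scores the sharp
loss is $1/2$, even for the true model. The obstruction disappears if the score
may depend on the population: discrete hazards on a shared quantile grid are
approximately proper against all rivals with a bounded number of crossings,
without smoothness assumptions or a model for the censoring.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Survival models are commonly compared through the concordance index, or C-index,
of \citet{Harrell}. To apply it to a model that predicts survival curves, each
curve has to be converted into a risk score. Proposals include the median
\citep{Haider}, the restricted mean \citep{Sierra} and the current value of the
curve \citep{Antolini}. The choice can decide which model wins \citep{Sonabend},
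and familiar choices can favour a wrong model over the true one
\citep{Blanche,Rindt}. \citet{GM} showed that the hazard rate avoids this
problem. But Kaplan--Meier estimates and random survival forests are step
functions, which have no hazard rate, and for Kaplan--Meier estimates
\citet{GM} resort to kernel smoothing. We ask whether smoothing, or any other
conversion, can preserve their guarantee.

Let $(X_i,U_i,Z_i)$, $i=1,2$, be independent copies of a lifetime, a censoring
time and a covariate. We call their distribution a \emph{population}. Put
$T_i=X_i\wedge U_i$ and $D_i=\mathbb I(X_i\le U_i)$. Given $Z_i=z$, we assume
that $X_i$ is independent of $U_i$ and has an absolutely continuous distribution
function $F_z=1-S_z$. A risk score is a measurable function $q(t|z)$. With
$\sigma_q(t)=\sgn\{q(t|Z_1)-q(t|Z_2)\}$, its C-index is
\[
C_q=\frac{E[\mathbb I(D_1=1,T_1\le T_2)\{1+\sigma_q(T_1)\}/2]}{\pi_{comp}},
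\qquad \pi_{comp}=P(D_1=1,T_1\le T_2),
\]
where we assume $\pi_{comp}>0$. We measure the shortfall of $q$ against a rival
score $\tilde q$ by
\[
\Delta(\tilde q,q)=2\pi_{comp}(C_{\tilde q}-C_q).
\]
The factor $2\pi_{comp}$ is the probability that a pair is comparable. It equals
one without censoring, which is the setting of all our lower bounds.

Write $F,S$ for the curves at $Z_1$ and $F',S'$ for those at $Z_2$. Primes never
denote derivatives. Let $W(t)=\int_0^t(S'\,dF-S\,dF')$ and $c=U_1\wedge U_2$.
Conditioning on the covariates and censoring times gives
$2\pi_{comp}(C_q-\frac12)=E\int_0^c\sigma_qS'\,dF$. Exchanging the two
individuals and averaging then gives
\begin{equation}
\label{eq:basic}
\Delta(\tilde q,q)=\frac12\,E\int_0^c(\sigma_{\tilde q}-\sigma_q)\,dW .
\end{equation}
In terms of the hazard rates, $dW=SS'(\alpha-\alpha')\,dt$. Hence
$\Delta(\tilde q,\alpha)\le0$ for every $\tilde q$, which is what \citet{GM}
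mean by a proper index.

A \emph{model} $\hat F$ assigns a distribution function $\hat F_z$ to every $z$.
It is \emph{$\eta$-accurate} if $|\hat F_z(t)-F_z(t)|\le\eta$ for all $t$ and $z$.
A \emph{rule} is a real function $\rho(t,G)$ of a time and a distribution
function. We only require it to be Borel in $t$. Applied to a model, it produces
the risk score $\rho(t,\hat F_z)$, which we denote by $\rho(\hat F)$. All the
conversions above are rules. So are residual life quantiles, and smoothed or
discretised hazards whose bandwidth or grid is fixed or is chosen from the curve
in any way.

Let ${\cal Q}_J$ be the set of scores with at most $J$ crossings: for all
$z,z'$, the time axis splits into at most $J+1$ intervals on which
$\sgn\{\tilde q(t|z)-\tilde q(t|z')\}$ is constant. Thus ${\cal Q}_0$ contains
the time-independent scores, and ${\cal Q}_1$ allows the usual pattern of
crossing hazards. The best guarantee that a rule can give to accurate models is
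\[
R_J(\eta)=\inf_\rho\ \sup\ \Delta\{\tilde q,\rho(\hat F)\},
\]
where the supremum is over populations with finitely many covariate values,
called \emph{groups}, over $\eta$-accurate models $\hat F$, and over
$\tilde q\in{\cal Q}_J$. The hazard rate shows that $R_J(0)=0$. One would hope
that suitable smoothing gives $R_J(\eta)\to0$ as $\eta\downarrow0$.

Our main result (Sections \ref{sec:tv} and \ref{sec:ant}) is that a single
crossing makes this impossible:
\[
\lim_{\eta\downarrow0}R_0(\eta)=0,
\qquad
\lim_{\eta\downarrow0}R_1(\eta)=\frac14 .
\]
A loss of $1/4$ is half the distance between guessing and perfect prediction.
Both limits are attained by a version of Antolini's index, so in the worst case
no smoothed hazard improves on the index that the hazard was meant to replace.
Section \ref{sec:ti} gives the sharp constant for time-independent rules, and
Section \ref{sec:grid} shows how a grid adapted to the population removes the
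loss.

The negative results cited above concern particular rules. The closest general
result known to us is that of \citet{NowakVila}, who use nontransitive lifetimes
to show that the best time-independent score can depend on the population. The
constant in Section \ref{sec:ti} is related to the bound $3/4$ for such cycles
\citep{Usiskin}. Cycles do not obstruct time-varying scores, as the hazard rate
shows, so a different argument is needed. We first use Ramsey's theorem to make a
rule depend only on the order of its inputs. This device is used by
\citet{Moran}, and \citet{YuChow} make a related reduction in statistics. The
resulting Lemma \ref{lem:canon} is a variant, with ties and a marked time, of
Leeb's theorem on canonical orderings; see \citet{Nesetril} and
\citet{FishburnGraham}. We then let events happen to whoever the rule thinks is
safest. Run forwards in time, this resembles the argument of \citet{Oakes}
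against self-calibrating forecasts. Since a rule can look ahead along its curve,
we also have to run it backwards.

\section{Time-Varying Risk Scores}
\label{sec:tv}

The following theorem contains the lower bound for every rule and states that it
cannot be improved.

\begin{theorem}
\label{thm:main}
Let $\rho$ be a rule, $0<\eta\le1$ and $m\ge2$. There are an uncensored
population of $m$ equally likely groups, an $\eta$-accurate model $\hat F$ and a
score $\tilde q\in{\cal Q}_1$ such that
\begin{equation}
\label{eq:main}
C_{\tilde q}-C_{\rho(\hat F)}\ \ge\ \frac14\Big(1-\frac1m\Big).
\end{equation}
The curves of $\hat F$ are finite mixtures of log-normal distributions.
Furthermore,
\begin{equation}
\label{eq:minimax}
\frac14\le R_1(\eta)\le\frac14+13\sqrt\eta,
\qquad 0\le R_0(\eta)\le13\sqrt\eta .
\end{equation}
\end{theorem}

Thus the model has smooth positive hazards, and the rule only needs to be
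defined for such curves. The rival can be taken to be the hazard rate of a
piecewise exponential model, since it is a step function and can be replaced by
$\exp(\tilde q)$.

For discretised scores the loss is suffered by the true model itself. We say that
$\rho$ has \emph{at most $k$ updates} if, for each $G$, the time axis splits into
at most $k+1$ intervals on which $\rho(\cdot,G)$ is constant. The intervals may
depend on $G$.

\begin{corollary}
\label{cor:true}
Let $\rho$ have at most $k$ updates, where $k$ is any integer, and let
$\epsilon>0$. There are an uncensored population, whose curves are log-normal
mixtures, and a score $\tilde q\in{\cal Q}_1$ with
$C_{\tilde q}-C_{\rho(F)}\ge\frac14-\epsilon$.
\end{corollary}

The proof of Theorem \ref{thm:main} uses the following family of curves. Fix
integers $M,N$ and $\delta\in(0,1)$. For $h=1,\dots,M$ let
$I_h=(h-\frac14,h+\frac14)$. Let $B_h$ be log-normal distribution functions with
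medians $h$ and a common shape parameter, so small that each $B_h$ puts mass at
least $1-\delta$ on $I_h$. For a tuple $x=(x_1<\dots<x_N)$ in $\{1,\dots,M\}$ put
\[
G_x=\frac1N\sum_{l=1}^NB_{x_l}.
\]
We call the entries of $x$ its \emph{markers}. If $h$ is not a marker, the
\emph{state} of $x$ at $h$ is the number of its markers below $h$.

The next lemma says that, on a suitable set of markers, any rule first compares
states and then compares one marker from each curve.

\begin{lemma}
\label{lem:canon}
Let $\rho$ be a rule, $N\ge2$, $L\ge1$ and $\delta\in(0,1)$. There are an integer
$M$, a set $H\subset\{1,\dots,M\}$ of size $L$, Borel sets $E_h\subset I_h$ of
positive Lebesgue measure and a function $\kappa:\{0,\dots,N\}\to\mathbb N$ with
the following properties. Let $h\in H$ and $t\in E_h$, let $x,y$ be disjoint
tuples in $H\setminus\{h\}$ with states $i,j$ at $h$, and put
$\sigma=\sgn\{\rho(t,G_x)-\rho(t,G_y)\}$.
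\begin{enumerate}[(a)]
\item If $\kappa(i)>\kappa(j)$ then $\sigma=1$.
\item Call the level sets of $\kappa$ \emph{classes}. A class is either
\emph{tied}, meaning that $\sigma=0$ whenever it contains $i$ and $j$, or it has a
sign $s\in\{-1,1\}$ and a map $\phi$ from its states to $\{1,\dots,N\}$ such that
\[
\sigma=s\,\sgn(x_{\phi(i)}-y_{\phi(j)})
\]
whenever it contains $i$ and $j$.
\item A class that is not tied is either a \emph{past} class, with
$\phi(i)\le i$ for all its states, or a \emph{future} class, with $\phi(i)>i$ for
all its states.
\end{enumerate}
\end{lemma}

The lemma and Corollary \ref{cor:true} are proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:canon} with an even $N\ge4/\eta$, $\delta=\eta/2$ and
$L=3mN$. Write $H=\{h_1<\dots<h_{3mN}\}$.

\medskip\noindent\emph{Schedules.}
A schedule assigns each of $mN$ consecutive \emph{steps} to one of the $m$
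groups, so that each group makes $N$ steps. Step $r$ has the marker $h_{3r-1}$,
a \emph{before-slot} $h_{3r-2}$ and an \emph{after-slot} $h_{3r}$. The model for
group $z$ is $\hat F_z=G_x$, where $x$ lists the markers of its steps. So the
state of a group is the number of steps it has made.

For the true distribution we choose one slot $h$ for each step, and the group
making the step puts mass $1/N$ uniformly on $E_h$. There is one exception. When
all groups are in the same state, we may finish with a \emph{tail}. It consists
of rounds in which groups $1,\dots,m$ make one step each, and all steps of a
round use the before-slot of its first step. The true curves of all groups agree
throughout the tail, so $dW=0$ there.

The $l$th slot of a group always comes after its $(l-1)$th marker and before its
$(l+1)$th marker, where these exist. If exactly $l$ of the intervals around its
markers lie wholly to the left of $t$, it follows that
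\[
\frac{l-1}N\le F_z(t)\le\frac{l+1}N,
\qquad
\frac lN-\delta\le\hat F_z(t)\le\frac{l+1}N+\delta .
\]
Hence every schedule gives an $\eta$-accurate model.

Fix two groups, and consider a step before the tail made by one of them while
the other is in state $j$. Its \emph{weight} is $(1-j/N)/N$, the probability that
the first event of the pair falls in its slot. A score is \emph{right} at this
step if it ranks the stepping group strictly higher on $E_h$, and \emph{wrong} if
it ranks it strictly lower. For the scores considered here, $\int\sigma\,dW$ is
the weight of the right steps minus the weight of the wrong steps. Call the
difference of these integrals for $\tilde q$ and $\rho(\hat F)$ the \emph{gain}
of the rival on the pair. By (\ref{eq:basic}), inequality (\ref{eq:main}) holds
if the average gain over pairs of distinct groups is at least $1/2$.

\medskip\noindent\emph{Rivals.}
In a pair, call the group that steps first \emph{early} and the other
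\emph{late}. For a permutation $\beta$ of $1,\dots,m$ define $\tilde q_\beta$ as
follows. If $z$ is the $p$th group to start stepping, its score is $-p$ up to the
left end of the interval $I_h$ of its first slot, and $\beta(z)$ from then on. In
each pair, this score favours the early group until the late group starts and
follows $\beta$ afterwards. Thus $\tilde q_\beta\in{\cal Q}_1$.

Let $\kappa^*=\max_{i\le N/2}\kappa(i)$. Call a state \emph{top} if
$\kappa(i)=\kappa^*$ and \emph{low} if $\kappa(i)<\kappa^*$. The schedule depends
on the type of the top class.

\medskip\noindent\emph{A tied class.}
Let $w$ be the smallest top state and $a=w/N\le1/2$. Groups $1,\dots,m$ in turn
make $w$ steps each. Then groups $m,\dots,1$ in turn make all their remaining
steps. Use before-slots and $\beta(z)=z$. For $z<z'$, the rival is right at every
step of positive weight. All steps of $z'$ are made while $z$ is in state $w$.
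The rule is wrong at the first $w$ of them, and it is not right at the next
$N/2-w$. The gain is therefore at least
\[
(1-a)\{2a+(\tfrac12-a)\}=\tfrac12+a(\tfrac12-a)\ge\tfrac12 .
\]

In the other two cases we find states $w_0\le N/2\le w_1$ and a schedule with the
following property.
\begin{itemize}
\item[$(*)$] After $mw_0$ steps all groups are in state $w_0$. After $mw_1$ steps
all are in state $w_1$, and the tail begins. For each pair, the rule is wrong at
every step of positive weight before the tail, except possibly in the
\emph{lead}. The lead consists of those steps of the early group that are among
the first $mw_0$ steps and precede the first step of the late group.
\end{itemize}

\noindent\emph{A past class.}
Let $w_0$ be the smallest top state. Let $w_1$ be the smallest state with
$\kappa>\kappa^*$, or $N$ if there is none. Use before-slots. First, groups
$1,\dots,m$ in turn make $w_0$ steps each. In each pair, these steps of the early
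group form the lead. The late group steps from low states while the early group
is in a top state, so the rule is wrong.

From then on, give the next step to the group that the rule ranks lowest among
the unfinished groups, those with state below $w_1$. We claim that at most one
unfinished group is in a low state, the others being in top states. This holds
initially. If one is in a low state, it ranks lowest and makes the step. If none
is, only the group making the step can enter a low state. This proves the claim.
Comparisons within the top class are strict and involve only markers that have
already been placed. So the lowest group is unique and does not depend on the
rest of the schedule. The rule is then wrong against all other unfinished groups.
Against a group in state $w_1$, it is wrong by part (a) of the lemma, or else
$w_1=N$ and the weight is zero. This gives $(*)$.

\medskip\noindent\emph{A future class.}
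Let $w_0$ be the largest top state that is at most $N/2$. Let $w_1$ be the
smallest state that is at least $N/2$ and has $\kappa\ge\kappa^*$, or $N$ if there
is none. Either $w_0=w_1=N/2$, or $w_0<N/2<w_1$ and all states strictly between
$w_0$ and $w_1$ are low.

We first fix the schedule after step $mw_0$. Groups $1,\dots,m$ in turn make
$w_1-w_0$ steps each, and the tail follows. At each of these steps before the
tail, the stepping group is in a low state at one of the two slots at least, and
we use such a slot. Every other group is in state $w_0$ or $w_1$. So the rule is
wrong or the weight is zero.

We now assign steps $r=mw_0,\dots,1$ in decreasing order, using after-slots. When
we reach $r$, all later steps and the states after step $r$ are known. Among the
groups whose state is positive, give step $r$ to the one that the rule ranks
lowest at its after-slot. This reduces its state by one. As before, at most one
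group with positive state is in a low state, and the others are in top states.
Comparisons within the top class are strict and now involve only markers of later
steps. So the lowest group is unique and does not depend on steps $1,\dots,r$.
The rule is wrong at step $r$ against every group with positive state. Against a
group in state $0$, the step belongs to the lead. This gives $(*)$.

\medskip\noindent\emph{The gain under $(*)$.}
Put $a=w_0/N$ and $b=w_1/N$. For a pair, let $g_e$ and $g_\ell$ be the total
weights of the steps of the early and the late group, leaving out the lead and
the tail. Every $\tilde q_\beta$ is right in the lead, and elsewhere the rule is
wrong, so no step contributes negatively to the gain. The rival is also right at
all steps of the group that $\beta$ favours. Hence the gain is at least $2g_e$ if
$\beta$ favours the early group, and at least $2g_\ell$ otherwise.

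The first $w_0$ steps of the late group have weight at least $(1-a)/N$ each, and
its next $w_1-w_0$ steps have weight at least $(1-b)/N$ each. The total weight
before the tail is $1-(1-b)^2$, of which the lead takes at most $a$. With
$u=\frac12-a$ and $v=1-b$, which both lie in $[0,\frac12]$, we obtain
\begin{align*}
g_\ell&\ge a(1-a)+(b-a)(1-b)=\tfrac14+u(v-u)+v(\tfrac12-v),\\
g_e+g_\ell&\ge1-(1-b)^2-a=\tfrac12+u-v^2 .
\end{align*}
If $u\le v$, let $\beta$ rank later starters higher. The gain is then at least
$2g_\ell\ge\frac12$ on every pair. If $u>v$, then $g_e+g_\ell\ge\frac12$. The
gains of any $\beta$ and of its reverse add up to at least $1$ on every pair, so
one of the two has average gain at least $\frac12$. This proves (\ref{eq:main}).

Letting $m\to\infty$ gives $R_1(\eta)\ge\frac14$, and a population with one group
gives $R_0(\eta)\ge0$. The upper bounds in (\ref{eq:minimax}) follow by adding the
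two inequalities of Theorem \ref{thm:ant} below with
$k=\lceil\eta^{-1/2}\rceil$, for which $3/k+(2k+6)\eta\le13\sqrt\eta$.
\end{proof}

\section{Optimality of Antolini's Index}
\label{sec:ant}

The index $C^{td}$ of \citet{Antolini} uses the rule $\rho(t,G)=G(t)$. Write
$q^{td}(t|z)=F_z(t)$ for the resulting score of the true model. When two curves
are close, small errors can reverse their order many times. To prevent this, for
an integer $k\ge1$ let $\tau_l(G)=\inf\{t\ge0:G(t)\ge l/k\}$, with
$\inf\emptyset=\infty$, and define
\[
\rho_k(t,G)=l+\tfrac12\exp\{-\tau_{l+1}(G)\},
\qquad l=\lfloor kG(t)\rfloor .
\]
This rule ranks individuals by the number of quantiles they have passed. It
breaks ties by who reaches the next quantile first.

\begin{theorem}
\label{thm:ant}
For every population, every $\tilde q\in{\cal Q}_J$ and every $\eta$-accurate
model $\hat F$,
\[
\Delta(\tilde q,q^{td})\le\frac{J}{2(J+1)}\,P(Z_1\ne Z_2),
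\qquad
\Delta\{q^{td},\rho_k(\hat F)\}\le\frac3k+(2k+6)\eta .
\]
\end{theorem}

The proof is in the Appendix. With $m$ groups we have
$P(Z_1\ne Z_2)\le1-1/m$, so the constant in (\ref{eq:main}) is sharp for every
$m$. For two treatment arms it is $1/8$. As an example, take two equal arms
without censoring, with lifetimes uniform on $[0,1]\cup[2,3]$ and on $[1,3]$. The
true model has $C^{td}=9/16$, whereas favouring the first arm until time $1$ and
the second arm afterwards gives $11/16$.

The case $J=0$ shows that $C^{td}$ keeps part of the property of being proper.
Under any conditionally independent censoring, the true model scores at least as
highly as every time-independent risk score, such as the linear predictor of a
Cox model. This agrees with Table 1 of \citet{GM}. There the true model loses in
$C^{td}$ to the two rivals whose survival curves cross during follow-up, and it
beats the rival whose curves do not.

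\section{Time-Independent Risk Scores}
\label{sec:ti}

Harrell's original index needs a rule $\rho(G)$ that does not depend on time. We
call such a rule \emph{monotone} if $\rho(G)>\rho(G')$ whenever $G$ and $G'$ are
finite log-normal mixtures with $G(t)>G'(t)$ for all $t>0$. The risk at a fixed
horizon is monotone, and so are the negatives of the median, the mean and the
restricted mean.

\begin{theorem}
\label{thm:static}
Let $\rho$ be a time-independent rule and $\epsilon>0$. There are an uncensored
population and a time-independent score $\tilde q$ with
$C_{\tilde q}-C_{\rho(F)}\ge\frac12-\epsilon$. If $\rho$ is monotone, the
population can be chosen so that
\[
C_{\rho(F)}\le\tfrac14+\epsilon,
\qquad
C_{\rho(\tilde F)}\ge\tfrac34-\epsilon,
\]
where the model $\tilde F$ assigns the true curves to the groups in reverse order.

These constants are sharp. If $\rho(G)=-\inf\{t:G(t)\ge\frac12\}$, then in every
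uncensored population $C_{\rho(F)}\ge\frac14$ and
$C_{\tilde q}-C_{\rho(F)}\le\frac12$ for all $\tilde q\in{\cal Q}_0$.
\end{theorem}

The proof is in the Appendix. Thus every monotone summary of a survival curve can
make the true model look much worse than guessing, and none has a better worst
case than the median. A nontransitive cycle only forces a summary to misorder one
of its pairs. In Theorem \ref{thm:static}, a monotone summary misorders all pairs
of distinct groups at once.

\section{Hazards on a Shared Time Grid}
\label{sec:grid}

A rule sees one curve, so it cannot know where the events of other individuals
are concentrated. We now show that this information is enough to avoid the loss
in Theorem \ref{thm:main}. Take a grid $0=t_0<t_1<\dots<t_k=\infty$, put
$\hat S_z=1-\hat F_z$, and use the discrete hazard
\[
q^{grid}(t|z)=1-\hat S_z(t_l)/\hat S_z(t_{l-1}),
\qquad t_{l-1}\le t<t_l,
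\]
with $0/0=0$. The observed times themselves are not rounded.

\begin{theorem}
\label{thm:grid}
Let $p=\max_lP(t_{l-1}\le X_1<t_l)$. For every population, every
$\tilde q\in{\cal Q}_J$ and every $\eta$-accurate model,
\[
\Delta(\tilde q,q^{grid})\le4k\eta+p+\sqrt{(J+1)p}.
\]
\end{theorem}

The proof is in the Appendix. A suitable grid can be computed from the model and
the covariate distribution. Let $t_l$, $0<l<k$, be the $l/k$-quantiles of the
average predicted curve $E\hat F_{Z_1}$, discarding repeated grid points. The
marginal distribution function of $X_1$ is continuous and within $\eta$ of this
curve, so its value at $t_l$ is within $\eta$ of $l/k$. Hence $p\le1/k+2\eta$, and
$k=\lceil\eta^{-2/3}\rceil$ gives a shortfall of order at most
$\sqrt{J+1}\,\eta^{1/3}$, uniformly over populations. If the true hazard rate lies
in ${\cal Q}_J$, the bound holds against every risk score.

Quantile grids are already used to fit neural survival models \citep{Kvamme}.
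Theorems \ref{thm:main} and \ref{thm:grid} show that, for evaluating a model, they
give a guarantee that no fixed or curve-dependent grid can give.

\section{Discussion}

Ranking by the hazard rate is optimal for the exact true model. We have shown that
no conversion of individual survival curves extends this property to models near
the truth once rivals may have one crossing. The unavoidable loss is $1/4$, and a
stabilised Antolini index attains it in the limit. For models that only provide
curves, our results support computing concordance from discrete hazards on a
shared quantile grid.

The lower bounds describe a worst case. The true hazards in our construction may
cross many times, and we make no claim about how often such populations arise.
The bounds do not exclude consistency of a smoothed hazard in a fixed population.
They also do not cover randomised rules, or scores tuned on pooled data, such as
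the expected mortality of \citet{Ishwaran} summed over observed event times. For
$J\ge2$ we only know that $\lim_{\eta\downarrow0}R_J(\eta)$ lies between $1/4$ and
$J/\{2(J+1)\}$, and we have not shown that the rates $\eta^{1/2}$ and $\eta^{1/3}$
are optimal.

\appendix
\section{Appendix}
\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:canon}]
We use the theorem of \citet{Ramsey}: for all integers $n,K,L'$ there is an $M$
such that, for any colouring of the $n$-subsets of $\{1,\dots,M\}$ with $K$
colours, some set of size $L'$ has all its $n$-subsets of the same colour.

\medskip\noindent\emph{Reduction to order types.}
We may assume $L\ge3N+1$. For any $M$, there are finitely many Borel functions
$t\mapsto\sgn\{\rho(t,G_x)-\rho(t,G_y)\}$. So each $I_h$ contains a Borel set
$E_h$ of positive measure on which all of them are constant. Denote their values
by $\sigma(h,x,y)$. Colour each $(2N+1)$-subset by the table of these values,
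indexed by the positions of $h$, $x$ and $y$ within the subset. Here $x$ and $y$
may overlap but do not contain $h$.

The number of colours is bounded in terms of $N$ alone. We can therefore fix $M$
so that there is a set of size $L+2N$ with a single colour. Let $H$ consist of its
$L$ smallest elements. Any configuration $(h,x,y)$ in $H$ can be padded to $2N+1$
points with the remaining elements. Hence $\sigma(h,x,y)$ depends only on the
order type of $(h,x,y)$, that is, on the equalities and inequalities among its
entries.

Let $\Omega$ be the set of strictly increasing $N$-tuples of nonzero reals. Write
$x\succeq y$ if $\sigma\ge0$ for the order type of $(0,x,y)$. Any three tuples
together with $0$ have an order-preserving copy in $H$, so $\succeq$ is a total
preorder. It is invariant under the group $\Gamma$ of increasing bijections of
$\mathbb R$ that fix $0$. The set $\Omega_i$ of tuples with $i$ negative entries
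is open and convex, and it is an orbit of $\Gamma$.

\medskip\noindent\emph{One state.}
We show that either all elements of $\Omega_i$ are tied, or there are an index
$\phi$ and a sign $s$ such that
\begin{equation}
\label{eq:pivot}
x,y\in\Omega_i,\quad sx_\phi>sy_\phi\quad\Longrightarrow\quad x\succ y .
\end{equation}
Call a change of $x$ \emph{small} if each entry moves by less than half the
smallest distance between $0,x_1,\dots,x_N$. The order type of a small change is
determined by the direction, if any, in which each entry moves. These directions
therefore determine whether the change raises $x$ in the preorder, lowers it or is
neutral. Undoing a sufficiently small change shows that reversing all directions
reverses the effect.

Call $l$ \emph{active} if a small change of entry $l$ alone is not neutral. Any
two elements of $\Omega_i$ are joined by finitely many small changes of single
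entries. So if no index is active, all elements are tied.

For distinct active $l,l'$, consider a small change that moves $l$ in its raising
direction and $l'$ in its lowering direction. It is not neutral. Otherwise, two
sufficiently small changes of this kind that differ only in how far $l$ moves
would give tied tuples, although $l$ is active. Write $l\gg l'$ if the change
raises the tuple. By reversal, exactly one of $l\gg l'$ and $l'\gg l$ holds. If
$l\gg l'\gg l''$, we compose two sufficiently small changes in which the moves of
$l'$ cancel, and obtain $l\gg l''$. So $\gg$ is a linear order. Let $\phi$ be its
largest element and $s$ the raising direction of $\phi$. Any sufficiently small
change that moves $\phi$ in direction $s$ and moves at most one other entry then
raises the tuple.

Now let $sx_\phi>sy_\phi$. Pass from $y$ to $x$ in $K$ rounds. Each round has one
change for every $l\ne\phi$, which adds $(x_l-y_l)/K$ to entry $l$ and
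$(x_\phi-y_\phi)/\{K(N-1)\}$ to entry $\phi$. The tuples visited are within
$O(1/K)$ of the segment from $y$ to $x$, on which all gaps are bounded away from
zero. For large $K$ all changes are small and raise the tuple. This proves
(\ref{eq:pivot}).

\medskip\noindent\emph{Several states.}
Write $i\trianglerighteq j$ if $x\succeq y$ for some $x\in\Omega_i$ and
$y\in\Omega_j$. As both sets are orbits, either $x$ or $y$ can then be prescribed.
So $\trianglerighteq$ is a total preorder. Let $\kappa$ represent it. If
$\kappa(i)>\kappa(j)$, then $j\trianglerighteq i$ fails, which gives (a).

Fix a class and a state $i$ in it. If $j$ is in the class and $y\in\Omega_j$,
there are $x^-,x^+\in\Omega_i$ with $x^-\preceq y\preceq x^+$. So if all elements
of $\Omega_i$ are tied, the class is tied. Otherwise take $\phi,s$ from
(\ref{eq:pivot}) and put
\[
\theta(y)=s\,\sup\{sx_\phi:\ x\in\Omega_i,\ x\preceq y\}.
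\]
By (\ref{eq:pivot}), $\theta(y)$ lies between $x^-_\phi$ and $x^+_\phi$. It
therefore lies in the open half-line $\{x_\phi:x\in\Omega_i\}$, which is
$(-\infty,0)$ or $(0,\infty)$. Moreover, for $x\in\Omega_i$ we have $x\prec y$ if
$sx_\phi<s\theta(y)$, and $x\succ y$ if $sx_\phi>s\theta(y)$.

Invariance gives $\theta(\gamma y)=\gamma\theta(y)$ for $\gamma\in\Gamma$. So the
nonzero number $\theta(y)$ is fixed by every $\gamma$ that fixes $y$, and it must
be an entry of $y$. Its index $\phi(j)$ is the same throughout the orbit
$\Omega_j$. Finally, let $y,y'$ have states in the class and
$s\theta(y)>s\theta(y')$. Choosing $x\in\Omega_i$ with $x_\phi$ strictly between
$\theta(y)$ and $\theta(y')$ gives $y\succ x\succ y'$. This proves (b). All values
of $\theta$ lie on the same side of $0$, which proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:true}]
Take $F$, $\hat F$ and $\tilde q$ from Theorem \ref{thm:main}, and consider the
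uncensored population whose true curves are $\hat F$. For a pair of groups,
$W(t)=2\int_0^tS'\,dF-1+S(t)S'(t)$. Integration by parts gives
\[
\Big|\int_0^tS'\,dF-\int_0^t\hat S'\,d\hat F\Big|
\le\eta+\Big|\int_0^t\hat S'\,d(F-\hat F)\Big|\le2\eta .
\]
So changing the population changes $W$ by at most $6\eta$, and each increment of
$W$ by at most $12\eta$. The signs of the two scores are constant on at most
$2k+1$ and $2$ intervals respectively. By (\ref{eq:basic}), the left side of
(\ref{eq:main}) changes by at most $6(2k+3)\eta$. Take $m$ large and $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ant}]
We bound the integral in (\ref{eq:basic}) for a fixed pair and a finite $c$. The
case $c=\infty$ follows by taking limits. Put $y=F-F'$, so that the sign of
$q^{td}$ is $\sgn y$. If $Z_1=Z_2$ then $W=0$.

\medskip\noindent\emph{First inequality.}
Split $[0,c]$ into at most $J+1$ intervals on which $\sigma_{\tilde q}$ is
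constant. Consider one with end points $s\le t$, and suppose that
$\sigma_{\tilde q}=-1$ on it. Let $u=F\vee F'$, $v=F'$ and $b=u(s)\wedge v(t)$. Two
absolutely continuous functions have the same derivative almost everywhere on the
set where they agree. Using this, and then $u\ge u(s)\vee v$, we find
\begin{align*}
\int_s^t(\sigma_{\tilde q}-\sgn y)\,dW
&=-2\int_s^t\mathbb I(y>0)\,dW
=2\int_s^t\{(1-u)\,dv-(1-v)\,du\}\\
&\le2\int_{v(s)}^{v(t)}\{1-(u(s)\vee r)\}\,dr-2\int_{u(s)}^{u(t)}(1-r)\,dr\\
&\le2(1-b)\{b-v(s)\}.
\end{align*}
In the last step, the part of the first integral with $r>u(s)$ is cancelled
because $v(t)\le u(t)$.

The bound is zero if $y(s)\le0$. Otherwise, with $\mu=F\wedge F'$, we have
$\mu(s)=v(s)\le b\le\mu(t)$. The case $\sigma_{\tilde q}=1$ is symmetric, and the
case $\sigma_{\tilde q}=0$ is the average of the two. Thus every interval
contributes at most $2(1-b)\{b-\mu(s)\}$ for some $b\in[\mu(s),\mu(t)]$. The first
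interval contributes at most zero, as $y(0)=0$. So there are
$0=b_0\le b_1\le\dots\le b_{J+1}=1$ such that the total is at most
\[
2\sum_{i=1}^J(1-b_i)(b_i-b_{i-1})
=1-\sum_{i=1}^{J+1}(b_i-b_{i-1})^2\le\frac J{J+1}.
\]

\noindent\emph{Second inequality.}
Let $\sigma$ be the sign of $\rho_k(\hat F)$ for the pair. Put
$\tau_l=\tau_l(\hat F)$, $\tau_l'=\tau_l(\hat F')$,
$\theta_l=\tau_l\vee\tau_l'$ and $\theta_0=0$. Let $s_l$ be $1$, $0$ or $-1$
according as $\tau_l<\tau_l'$, $\tau_l=\tau_l'$ or $\tau_l>\tau_l'$. On
$[\theta_{l-1},\theta_l)$ the smaller of $\lfloor k\hat F\rfloor$ and
$\lfloor k\hat F'\rfloor$ is $l-1$. Whether or not the two are equal, it follows
that $\sigma=s_l$ there.

Let $\Phi=y(S+S')/2$. Then $dW=d\Phi+y\,d(F+F')$ and $\sgn\Phi=\sgn y$, so
$\int_0^c\sgn y\,d\Phi=|\Phi(c)|$. Summation by parts gives
\begin{align*}
\int_0^c(\sgn y-\sigma)\,dW
={}&|\Phi(c)|-\sigma(c)\Phi(c)+\int_0^c(|y|-\sigma y)\,d(F+F')\\
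&-\sum_{1\le l\le k:\ \theta_l\le c}(s_l-s_{l+1})\Phi(\theta_l).
\end{align*}
If $|y|>1/k+2\eta$ then $\sigma=\sgn y$. Hence $|y|-\sigma y\le2/k+4\eta$
everywhere, and the first line is at most $6/k+12\eta$.

Suppose that $s_l>s_{l+1}$. Then $s_l\ge0$, so $\tau_l\le\tau_l'=\theta_l$. This
gives $F(\theta_l)\ge l/k-\eta$ and, by continuity of $F'$,
$F'(\theta_l)\le l/k+\eta$. Thus $\Phi(\theta_l)\ge-2\eta$. Symmetrically,
$\Phi(\theta_l)\le2\eta$ if $s_l<s_{l+1}$. The second line is therefore at most
$4k\eta$, and (\ref{eq:basic}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:static}]
Take $m$ equally likely groups, with $m$ and $N$ large and $\delta$ small. Apply
Lemma \ref{lem:canon} with $L=mN+1$ and $h=\min H$, so that all tuples are in state
$0$. Each group has a true curve $G_x$ with markers in $H\setminus\{h\}$.

Suppose that the class of $0$ is tied. Give the first $N$ markers to group $1$,
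the next $N$ to group $2$, and so on. Then $C_{\rho(F)}=\frac12$, while
$\tilde q(t|z)=-z$ has concordance at least $(1-1/m)(1-2\delta)$. These curves are
strictly ordered at every $t>0$, so this case does not occur for a monotone rule.

Otherwise the rule compares only marker $\phi=\phi(0)$. Allocate the markers from
left to right as follows. First, groups $1,\dots,m$ in turn receive $\phi-1$
markers each. Next, each group receives one marker, in the order that makes
$\rho(F_1)<\dots<\rho(F_m)$. Finally, groups $1,\dots,m$ in turn receive $N-\phi$
markers each.

Let $z<z'$, so that the rule ranks $z'$ higher. Outside an event of probability at
most $2/N+2\delta$, both lifetimes come from components other than $\phi$ and fall
in the intervals of their components. Then $z'$ fails first only if its component
is below $\phi$ and that of $z$ is above $\phi$. This has probability
$(\phi-1)(N-\phi)/N^2\le\frac14$. Hence
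\[
C_{\rho(F)}\le\frac14+\frac1m+\frac2N+2\delta .
\]
The model $\tilde F_z=F_{m+1-z}$ reverses every comparison, so
$C_{\rho(\tilde F)}=1-C_{\rho(F)}$. We take $\tilde q=\rho(\tilde F)$.

For the median we use an argument familiar from nontransitive dice. If $F$ has
median $t_0$ and $F'$ has a larger median, then, given the covariates,
$P(X_1<X_2)\ge F(t_0)S'(t_0)\ge\frac14$. So $V=\sigma_{\rho(F)}W(\infty)$ is at
least $-\frac12$ for every pair, and $C_{\rho(F)}=\frac12+\frac12EV\ge\frac14$. A
constant sign improves on $V$ by at most $|V|-V\le1$ if the medians differ, and by
at most $|W(\infty)|\le1$ if they agree. Now apply (\ref{eq:basic}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Fix a pair and $c$. Let $a_l$ and $a_l'$ be the masses of $F$ and $F'$ in the cell
$[t_{l-1},t_l)$, and put
\[
e_l=S'(t_{l-1})a_l-S(t_{l-1})a_l'=S(t_{l-1})S'(t_l)-S(t_l)S'(t_{l-1}).
\]
The increment of $W$ over the cell differs from $e_l$ by at most $a_la_l'$. Define
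$\hat e_l$ in the same way from the model. Then $|\hat e_l-e_l|\le4\eta$, and the
sign $\sigma_l$ of $q^{grid}$ on the cell satisfies
$\sigma_l\hat e_l=|\hat e_l|$. Hence $\sigma_le_l\ge|e_l|-8\eta$. A cell that lies
in $[0,c]$ and on which $\sigma_{\tilde q}$ is constant therefore contributes at
most $8\eta+2a_la_l'$ to the integral in (\ref{eq:basic}).

At most $J+1$ other cells meet $[0,c]$. If $\sigma_l=1$ on such a cell, then
$e_l\ge-4\eta$, and its contribution is at most
\[
2\int_{t_{l-1}}^{t_l}S\,dF'\le2S(t_{l-1})a_l'
\le2\min(a_l',a_l+4\eta)\le2\sqrt{a_la_l'}+8\eta .
\]
The case $\sigma_l=-1$ is symmetric. If $\sigma_l=0$, then $|e_l|\le4\eta$, so both
estimates apply and we average them.

Let $A=\sum_la_la_l'$. By the Cauchy--Schwarz inequality, the integral is at most
$8k\eta+2A+2\sqrt{(J+1)A}$. Since $Z_1$ and $Z_2$ are independent,
$EA=\sum_lP(t_{l-1}\le X_1<t_l)^2\le p$. The result follows from Jensen's
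inequality and (\ref{eq:basic}).
\end{proof}

\end{document}
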